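\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Forb}{\operatorname{Forb}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\dang}{\operatorname{dang}}
\newcommand{\dr}{\operatorname{dr}}
\newcommand{\sens}{\operatorname{Sens}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Sparse certificates for typical $H$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reed and Scott conjectured that almost every graph with no induced copy of $H$ has a partition into $\chi_c(H)$ parts which rules out $H$, whatever the edges between the parts are. Norin and Yuditsky disproved this conjecture. We prove a corrected version for every $H$ with $\chi_c(H)\geq 2$: such a partition exists once a sparse set of pairs between the parts is frozen. For a density one set of orders, deleting boundedly many vertices leaves each part in an explicit family $\red(H)$ of bounded VC-dimension. This is an induced analogue of the Balogh--Bollob\'as--Simonovits structure theorem. For all large orders, we determine the second order term in the logarithm of the number of $H$-free graphs, up to a constant factor, in terms of $\red(H)$.

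We also show that for every hereditary family the exceptional set in the Alon--Balogh--Bollob\'as--Morris theorem can be removed for a density one set of orders, but not always for all orders.
\end{abstract}

\section{Introduction}

A graph family is \emph{hereditary} if it contains every graph isomorphic to an induced subgraph of one of its members. We write $\Forb(\mc{K})$ for the family of graphs with no induced subgraph isomorphic to a member of $\mc{K}$, and call this family \emph{finitely generated} if $\mc{K}$ is finite. The members of $\Forb(H)$ are the \emph{$H$-free} graphs. The set of graphs in a family $\mc{F}$ with vertex set $[n]$ is denoted by $\mc{F}^n$. Given an infinite set $I$ of positive integers, a property holds for \emph{almost every graph in $\mc{F}$ along $I$} if the proportion of graphs in $\mc{F}^n$ having it tends to one as $n\to\infty$ in $I$. We omit $I$ when $I=\mathbb{N}$.

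Let $\mc{H}(s,t)$ consist of the graphs which can be partitioned into $s$ stable sets and $t$ cliques. The \emph{coloring number} $\chi_c(\mc{F})$ is the largest value of $s+t$ for which $\mc{H}(s,t)\subseteq\mc{F}$. Throughout the paper
\[
\text{$\mc{F}$ is a hereditary family,}\qquad 2\leq l=\chi_c(\mc{F})<\infty,\qquad \lambda=1-1/l,
\]
and logarithms are binary. This covers $\Forb(H)$ unless $H$ is an induced subgraph of $P_4$. Alekseev~\cite{Ale92} and Bollob\'as and Thomason~\cite{BT97} proved that $\log|\mc{F}^n|=\lambda n^2/2+o(n^2)$.

The problem of describing a typical $H$-free graph goes back to the theorem of Erd\H{o}s, Kleitman and Rothschild~\cite{EKR76} that almost every triangle-free graph is bipartite. It has been solved for cliques, cycles, trees and critical graphs; see~\cite{KPR87,PS91,BB11,KKOT18,Ree25}. In all these cases the answer has the same form. A \emph{clean $H$-free profile} of $G$ is a sequence of hereditary families $\mc{F}_1,\ldots,\mc{F}_l$, each containing arbitrarily large graphs and each defined by excluding induced subgraphs of $H$, such that $G$ can be partitioned into members of $\mc{F}_1,\ldots,\mc{F}_l$ and $H$ cannot. Reed and Scott conjectured that almost every $H$-free graph has a clean $H$-free profile. Norin and Yuditsky~\cite{NY2} constructed counterexamples, and raised the problem of finding a plausible general statement which accommodates them.

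Let us recall what is known in general. A \emph{$(\mc{T},l,z)$-approximation} of $G$ is a sequence of $l$ disjoint subsets of $V(G)$ which induce graphs in $\mc{T}$ and cover all but at most $z$ vertices. For $z=0$ it is a \emph{$(\mc{T},l)$-partition}, and $\mc{P}(\mc{T},l)$ is the family of graphs having one. A hereditary family $\mc{T}$ is \emph{thin} if $\chi_c(\mc{T})\leq1$. Alon, Balogh, Bollob\'as and Morris~\cite{ABBM11} proved that almost every $n$-vertex graph in $\mc{F}$ has a $(\mc{T},l,n^{1-\eps})$-approximation, for some thin $\mc{T}$ and $\eps>0$. Reed~\cite{Ree25} proved that the Reed--Scott conjecture holds after deleting $O(n^{1-\eps})$ vertices.

The natural candidates for the parts were defined in~\cite{NY1}. A graph $J$ is \emph{reduced} if, for some $0\leq s\leq l-1$, the family $\mc{F}$ contains every graph which can be partitioned into an induced subgraph of $J$, $s$ stable sets and $l-1-s$ cliques. Otherwise $J$ is \emph{dangerous}. We denote the two families by $\red=\red(\mc{F})$ and $\dang(\mc{F})$. Balogh, Bollob\'as and Simonovits~\cite{BBS09} showed that if $\mc{F}$ is finitely generated and \emph{monotone}, that is, closed under taking subgraphs, then almost every graph in $\mc{F}$ has a $(\red,l,O(1))$-approximation.

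Norin and Yuditsky~\cite{NY1} obtained a hereditary analogue, stated below as Theorem~\ref{t:NY}, under two assumptions. The first is that $\mc{F}$ is \emph{apex-free}, meaning that $\dang(\mc{F})$ contains a subgraph of a star and the complement of a subgraph of a star. The second is that a certain subfamily of $\mc{F}$ is smooth. Here a family $\mc{F}'$ with coloring number $l$ is \emph{smooth} if $|\mc{F}'^{\,n}|\geq 2^{\lambda n-o(n)}|\mc{F}'^{\,n-1}|$.

Our main theorem needs neither assumption. To state it, let $\mc{X}=(X_1,\ldots,X_l)$ be a partition of $V(G)$. A pair of vertices is \emph{inner} if it lies in one part, and \emph{cross} otherwise. Let $R$ be a set of cross pairs, which we also regard as a graph on $V(G)$. We say that $(\mc{X},R)$ is a \emph{certificate} for $G$ if $\mc{F}$ contains every graph on $V(G)$ which agrees with $G$ on the inner pairs and on $R$. Thus the pairs in $R$ are frozen, and all other cross pairs may be changed at will. A clean profile gives a certificate with $R=\emptyset$, and the examples of~\cite{NY2} show that frozen pairs are sometimes necessary.

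\begin{thm}\label{t:main}
Let $\mc{F}$ be finitely generated. There exist $C,\eps>0$ and a set $I\subseteq\mathbb{N}$ of density one such that, along $I$, almost every $G\in\mc{F}^n$ has a certificate $((X_1,\ldots,X_l),R)$ in which
\begin{itemize}
\item[(i)] $\big||X_i|-n/l\big|\leq n^{1-\eps}$ for every $i\in[l]$,
\item[(ii)] each $G[X_i]$ can be made reduced by deleting at most $C$ vertices,
\item[(iii)] for every $j\in[n]$, the $j$th largest degree of $R$ is at most $Cn/j^{\eps}$.
\end{itemize}
\end{thm}

We do not know whether one can always take $I=\mathbb{N}$, but we can prove it under either of two conditions. A family is \emph{edge-stable} if, for some $r$, none of its members has vertices $a_1,\ldots,a_r,b_1,\ldots,b_r$ (not necessarily distinct) such that $a_ib_j$ is an edge exactly when $i\leq j$.

\begin{thm}\label{t:alln}
Theorem~\ref{t:main} holds with $I=\mathbb{N}$ if $\red$ is edge-stable, or if $\log|\red^n|\leq n^{1+o(1)}$.
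\end{thm}

If $\mc{F}$ is monotone, then $\red$ excludes a complete bipartite subgraph and so is edge-stable. Hence Theorem~\ref{t:alln} contains the result of~\cite{BBS09} quoted above. For apex-free families, smoothness turns out to be automatic, and the certificate is much sparser.

\begin{thm}\label{t:apex}
Let $\mc{F}$ be finitely generated and apex-free. Then $\mc{F}$ is smooth, and almost every $G\in\mc{F}^n$ has a certificate $(\mc{X},R)$ such that $\mc{X}$ is a $(\red,l)$-partition and $R$ has maximum degree $O(\log n)$.
\end{thm}

The next result applies to every finitely generated family and all large $n$. Let
\[
\sigma(n)=n+\log\big|\red^{\lfloor n/l\rfloor}\big|.
\]

\begin{thm}\label{t:speed}
Let $\mc{F}$ be finitely generated. Then
\begin{itemize}
\item[(a)] $\log|\mc{F}^n|=\lambda n^2/2+\Theta(\sigma(n))$;
\item[(b)] for some $\eps>0$, almost every $G\in\mc{F}^n$ has a certificate $(\mc{X},R)$ with $|R|=O(\sigma(n))$ whose parts can be made reduced by deleting $O(1+\sigma(n)/n^{1+\eps})$ vertices.
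\end{itemize}
\end{thm}

Part (a) replaces the error term $O(n^{2-\eps})$ of~\cite{ABBM11} by its exact order. Together with~\eqref{e:lower} below, it proves for finitely generated families the enumeration conjecture of Balogh, Bollob\'as and Simonovits~\cite[Conjecture 1]{ABBM11}.\footnote{In the printed statement the number of $(n/l)$-vertex graphs in a thin family stands in the exponents. We read it as the logarithm of that number, which is the counterpart of the extremal number in the monotone case.} Reed~\cite{Ree25} asked whether his bound on the number of deleted vertices can be improved, in general or for specific $H$. We obtain the following.

\begin{cor}\label{c:reed}
Let $\mc{F}=\Forb(H)$. Almost every graph in $\mc{F}^n$ has a clean $H$-free profile after deleting $O(\sqrt{\sigma(n)})$ vertices. If $\mc{F}$ is apex-free, then $O(\log n)$ vertices suffice.
\end{cor}

Our last result concerns arbitrary hereditary families. Part (b) is the extension which Norin and Yuditsky predicted after stating~\cite[Theorem 2.6]{NY1}.

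\begin{thm}\label{t:general}
\begin{itemize}
\item[(a)] There is a set $I$ of density one such that for every finite $\mc{K}\subseteq\dang(\mc{F})$ almost every graph in $\mc{F}$ along $I$ has a $(\Forb(\mc{K}),l,O(1))$-approximation. Moreover, for some thin $\mc{T}$, almost every graph in $\mc{F}$ along $I$ has a $(\mc{T},l)$-partition.
\item[(b)] If $\mc{K}\subseteq\dang(\mc{F})$ is finite and $\mc{P}(\Forb(\mc{K}),l)\cap\mc{F}$ is smooth, then almost every graph in $\mc{F}$ has a $(\Forb(\mc{K}),l,O(1))$-approximation.
\item[(c)] For every $l\geq2$ there are a hereditary family with coloring number $l$ and an infinite set of orders along which, for every thin $\mc{T}$, almost every graph in the family has no $(\mc{T},l)$-partition.
\end{itemize}
\end{thm}

The proofs have three main ingredients. First, we refine the argument of~\cite{ABBM11} to show that many exceptional vertices are needed only when $\log|\mc{F}^n|-\lambda n^2/2$ has just dropped by much more than $n$. Such drops are rare, because this function cannot rise quickly. Comparing counts at nearby orders is an idea of Kleitman and Rothschild~\cite{KR75}, and it also underlies~\cite{NY1}. Second, once the parts are fixed, the admissible sets of cross edges are the solutions of a Boolean formula of bounded width. We use a random walk on the solutions to find certificates which are sparse everywhere at once. Third, a sparse certificate shows how to add vertices to a graph, and this bounds the drops.

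Section~\ref{s:tools} collects the tools and states two key lemmas. Section~\ref{s:structure} derives the positive results from them. Section~\ref{s:proofs} proves the key lemmas and gives the construction for Theorem~\ref{t:general}(c).

\section{Tools}\label{s:tools}

We always assume that $n$ is large. Implied constants depend only on $\mc{F}$ and on other data fixed before $n$. A set of vertices is \emph{homogeneous} if it is a clique or is stable. Any $4^k$ vertices of a graph include a homogeneous set of size $k$. Define
\[
g(n)=\log|\mc{F}^n|-\lambda n^2/2,\qquad \dr(n,t)=\max_{0\leq s\leq \min(t,n)}\big(g(n-s)-g(n)\big).
\]
Fixing an equipartition into suitable homogeneous sets shows that $g(n)\geq-l$. By the definitions,
\begin{equation}\label{e:drop}
2^{\lambda sn}|\mc{F}^{n-s}|\leq 2^{\dr(n,t)+s^2}|\mc{F}^n|\qquad\text{for }0\leq s\leq t\leq n.
\end{equation}

\subsection{Known results}

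A set system \emph{shatters} a set $B$ if its members meet $B$ in all possible subsets. Its \emph{VC-dimension} is the largest size of a shattered set. The VC-dimension of a graph is that of its system of neighborhoods.

\begin{thm}[\cite{ABBM11}]\label{t:ABBM}
If $\mc{T}$ is thin, then its members have bounded VC-dimension, and $\log|\mc{T}^n|=O(n^{2-\alpha})$ for some $\alpha>0$. Moreover, there are a thin family $\mc{T}$ and $\eps>0$ such that almost every graph in $\mc{F}^n$ has a $(\mc{T},l,n^{1-\eps})$-approximation.
\end{thm}

Conversely, a hereditary family with $2^{o(n^2)}$ graphs on $[n]$ is thin. So for thin $\mc{T}$ and fixed $z$, the family $\mc{T}^{+z}$ of graphs which can be turned into a member of $\mc{T}$ by deleting at most $z$ vertices is thin.

\begin{thm}\label{t:VC}
Fix $d$. Let $\mc{A}$ be a system of subsets of a set $X$, with $|X|\leq n$ and VC-dimension at most $d$.
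\begin{itemize}
\item[(a)] \emph{(Sauer~\cite{Sau72}, Shelah~\cite{She72})} $|\mc{A}|\leq(|X|+1)^d$.
\item[(b)] \emph{(Haussler~\cite{Hau95})} If $0<\delta\leq 1$ and any two members of $\mc{A}$ differ in at least $\delta n$ elements, then $|\mc{A}|=O(\delta^{-d})$.
\item[(c)] \emph{(Chazelle and Welzl~\cite{CW89})} For some $\eps=\eps(d)>0$, the set $X$ can be ordered so that every member of $\mc{A}$ separates $O(n^{1-\eps})$ pairs of consecutive elements.
\end{itemize}
\end{thm}

\begin{thm}[{\cite[Theorem 2.6]{NY1}}]\label{t:NY}
Suppose that $\mc{F}$ is apex-free, $\mc{K}\subseteq\dang(\mc{F})$ is finite, and $\mc{P}(\Forb(\mc{K}),l)\cap\mc{F}$ is smooth. Then almost every graph in $\mc{F}$ has a $(\Forb(\mc{K}),l)$-partition.
\end{thm}

The family $\red$ is hereditary. If $\mc{H}(s,l-s)\subseteq\mc{F}$, then every partition into $s$ stable sets and $l-s$ cliques is a $(\red,l)$-partition. The following facts are essentially in~\cite{NY1}.

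\begin{lem}\label{l:red}
There is a finite $\mc{K}\subseteq\dang(\mc{F})$ such that $\Forb(\mc{K})$ is thin. In particular, $\red$ is thin. If $\mc{F}$ is finitely generated, then so is $\red$.
\end{lem}

\begin{proof}
For each $0\leq s\leq l-1$ some graph outside $\mc{F}$ lies in $\mc{H}(s+2,l-1-s)$. It splits into $s$ stable sets, $l-1-s$ cliques and a bipartite graph. A bipartite graph containing these $l$ bipartite graphs as induced subgraphs is dangerous. In the same way $\mc{H}(1,1)$ and $\mc{H}(0,2)$ contain dangerous graphs, and we let $\mc{K}$ consist of these three graphs. If the minimal graphs outside $\mc{F}$ have at most $h$ vertices, then each value of $s$ in the definition of a dangerous graph is witnessed by at most $h$ of its vertices. So minimal dangerous graphs have at most $lh$ vertices.
\end{proof}

\subsection{Rich approximations}

An approximation $(X_1,\ldots,X_l)$ of an $n$-vertex graph $G$ is \emph{$(\eta,q)$-rich} if
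\begin{description}
\item[(R1)] $\big||X_i|-n/l\big|\leq n^{1-\eta}$ for every $i$, and
\item[(R2)] whenever each $\mc{A}_i$ is a family of at least $n^{1-\eta}$ disjoint ordered $q$-subsets of $X_i$, every $l$-partite graph with ordered parts of size $q$ is formed by the edges of $G$ between $A_1,\ldots,A_l$ for some choice of $A_i\in\mc{A}_i$.
\end{description}
By (R1), we may also apply (R2) when families are given in only some of the parts.

\begin{lem}\label{l:rich}
Let $\mc{T}$ be thin and let $\eps>0$. There is $0<\eta<\min(\eps,1)$ such that the following hold for every fixed $q$.
\begin{itemize}
\item[(a)] There are $o(2^{\lambda n^2/2})$ pairs $(G,\mc{X})$ in which $G$ is a graph on $[n]$ and $\mc{X}$ is a $(\mc{T},l,n^{1-\eps})$-approximation of $G$ that is not $(\eta,q)$-rich.
\item[(b)] Suppose that $q$ is large in terms of $\mc{T}$, that $\mc{X}$ is $(\eta,q)$-rich in $G$, and that $(Y_1,\ldots,Y_l)$ is a $(\mc{T},l,n^{1-\eta})$-approximation of $G$. Then, after reordering, $|X_i\triangle Y_i|=O(n^{1-\eta})$ for every $i$.
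\end{itemize}
\end{lem}

\begin{proof}
Choose $0<\alpha<\min(\eps,1)$ with $\log|\mc{T}^n|=O(n^{2-\alpha})$, and let $\eta=\alpha/3$. There are $2^{O(n^{2-\alpha})}$ choices for $\mc{X}$, the graphs $G[X_i]$, and the edges at the uncovered vertices. With $n'=\sum_i|X_i|$, the number of remaining pairs is
\[
\frac{\lambda n'^2}{2}-\frac12\sum_i\Big(|X_i|-\frac{n'}{l}\Big)^2.
\]
If (R1) fails, this is $\lambda n^2/2-\Omega(n^{2-2\eta})$.

For (R2), choose the remaining edges at random, and fix the families and the $l$-partite graph in one of $2^{O(n\log n)}$ ways. Take a prime $p$ between $n^{1-\eta}/2$ and $n^{1-\eta}$, and index $p$ members of each $\mc{A}_i$ by $\mathbb{Z}_p$. Any two of the $p^2$ transversals $(a+ib)_{i\in[l]}$ share at most one member. They therefore form the required graph independently, each with probability at least $2^{-l^2q^2}$. So (R2) fails with probability $2^{-\Omega(n^{2-2\eta})}$. As $2\eta<\alpha$, part (a) follows.

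In (b), if $Y_j$ had $q\lceil n^{1-\eta}\rceil$ vertices in each of two parts of $\mc{X}$, then by (R2) the VC-dimension of $G[Y_j]$ would be at least $\lfloor\log q\rfloor$. This is impossible for large $q$. So each $Y_j$ lies in one part of $\mc{X}$ apart from $O(n^{1-\eta})$ vertices. By (R1) each part receives at least one $Y_j$, and hence exactly one.
\end{proof}

When $\mc{T}$ is clear, \emph{rich} means $(\eta,q)$-rich with $\eta$ and $q$ as in Lemma~\ref{l:rich}(b).

\subsection{Two key lemmas}

The first lemma bounds the number of exceptional vertices by the drop of $g$.

\begin{lem}\label{l:exceptional}
Let $\mc{K}\subseteq\dang(\mc{F})$ be finite. There are $k,M\in\mathbb{N}$ and $c>0$ such that, uniformly over integers $1\leq t\leq cn$, the proportion of graphs in $\mc{F}^n$ with no $(\Forb(\mc{K}),l,kt)$-approximation is at most
\[
2^{\dr(n,kt)+Mn-ctn}+o(1).
\]
\end{lem}

The second lemma produces certificates. Let $E$ be a finite set. A set $\Omega\subseteq\{0,1\}^E$ is \emph{$k$-local} if for every $y\notin\Omega$ there is $W\subseteq E$ with $|W|\leq k$ such that no point of $\Omega$ agrees with $y$ on $W$. Equivalently, $\Omega$ is the solution set of a $k$-CNF formula. We write $\Omega_Z$ for the projection of $\Omega$ to the coordinates in $Z$.

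\begin{lem}\label{l:cnf}
Let $\Omega\subseteq\{0,1\}^E$ be $k$-local, and let $\kappa=k^{-2}3^{-k}$. One can assign a set $R(x)\subseteq E$ to each $x\in\Omega$ so that every point agreeing with $x$ on $R(x)$ lies in $\Omega$, and
\[
\sum_{x\in\Omega}2^{\kappa|R(x)\cap Y|}\leq 2^{|Y|}\,|\Omega_{E-Y}|\qquad\text{for every }Y\subseteq E.
\]
\end{lem}

It is well known that a dense $k$-local set contains large subcubes; see, for example,~\cite{Tre04}. The point of Lemma~\ref{l:cnf} is that one choice of the sets $R(x)$ serves for all $Y$.

\section{Typical structure}\label{s:structure}

\subsection{Removing the exceptional set}

An infinite set $I\subseteq\mathbb{N}$ is \emph{steady} if for some $\gamma>0$ we have $\dr(n,n^\gamma)=O(n)$ on $I$. Taking $t$ to be a large constant in Lemma~\ref{l:exceptional} gives the following.

\begin{cor}\label{c:steady}
If $I$ is steady and $\mc{K}\subseteq\dang(\mc{F})$ is finite, then almost every graph in $\mc{F}$ along $I$ has a $(\Forb(\mc{K}),l,O(1))$-approximation.
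\end{cor}

\begin{lem}\label{l:density}
There is a steady set of density one.
\end{lem}

\begin{proof}
We first show that $g(n)-g(n-1)\leq O(n^{1-2\gamma})$ for some $0<\gamma<1/2$. By Theorem~\ref{t:ABBM} and Lemma~\ref{l:rich}(a), at least half of the graphs $G\in\mc{F}^n$ have a rich $(\mc{T},l,n^{1-\eps})$-approximation $\mc{X}$, where $\mc{T}$ is thin. Let $d\geq1$ bound the VC-dimension in $\mc{T}$, and let $\delta=n^{-1/(2d)}$. By Theorem~\ref{t:VC}(b), there are distinct $u,v\in X_1$ whose neighborhoods in $X_1$ differ in at most $\delta n$ vertices.

Specify $u$, $v$ and $G\setminus v$. Any fixed $(\mc{T},l,n^{1-\eps})$-approximation of $G\setminus v$ is a $(\mc{T},l,n^{1-\eta})$-approximation of $G$. So Lemma~\ref{l:rich}(b) leaves $2^{O(n^{1-\eta}\log n)}$ possibilities for $\mc{X}$. There are then $2^{O(\delta n\log n)}$ choices for the neighbors of $v$ in $X_1$, and at most $2^{\lambda n+n^{1-\eta}}$ choices for its other neighbors. This proves the bound on $g(n)-g(n-1)$.

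The positive increments of $g$ on $[0,x]$ thus add up to $O(x^{2-2\gamma})$. Since $g\geq-l$, so do the absolute values of the negative increments. If $x/2<n\leq x$ and $\dr(n,n^\gamma)>n$, then these absolute values add up to more than $x/2$ on the window $(n-x^\gamma,n]$. Each increment lies in $O(x^\gamma)$ windows, so there are $O(x^{1-\gamma})$ such $n$. Summing over dyadic intervals shows that $\{n:\dr(n,n^\gamma)\leq n\}$ has density one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}(a),(b)]
The first statement of (a) follows from Corollary~\ref{c:steady} and Lemma~\ref{l:density}. For the second, take $\mc{K}$ from Lemma~\ref{l:red} and add the uncovered vertices to the first part. This gives a $(\Forb(\mc{K})^{+z},l)$-partition with $z$ constant.

For (b), let $\mc{F}'=\mc{P}(\Forb(\mc{K}),l)\cap\mc{F}$, which has coloring number $l$, and define $g'$ from $\mc{F}'$ as $g$ was defined from $\mc{F}$. Take $k,c$ from Lemma~\ref{l:exceptional} and let $\alpha=c/(4k)$. Choose $p\leq n$ maximizing $g(p)+\alpha p^2$, and note that $p\to\infty$ with $n$. We have $\dr(p,kt)\leq ctp/2$ for all $t$. By Lemma~\ref{l:exceptional}, there is a constant $z$ such that half of the graphs in $\mc{F}^p$ become members of $\mc{F}'$ after deleting $z$ vertices. Hence $g(p)\leq g'(p-z)+O(p)$. By smoothness, $g'(j)+\alpha j^2$ is eventually increasing, so
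\[
g(n)+\alpha n^2\geq g'(n)+\alpha n^2\geq g'(p-z)+\alpha(p-z)^2\geq g(p)+\alpha p^2-O(n).
\]
By the choice of $p$, it follows that $\dr(n,kt)\leq ctn/2+O(n)$ uniformly in $t$. Now apply Lemma~\ref{l:exceptional} with a large constant $t$.
\end{proof}

\subsection{Sparse certificates}

For the rest of Section~\ref{s:structure}, $\mc{F}$ is finitely generated. We fix $h\geq2$ bounding the orders of the minimal graphs outside $\mc{F}$ and of the minimal dangerous graphs.

Fix a partition $\mc{X}$ of $[n]$ into $l$ parts and a graph on each part. The choices of cross edges which give a member of $\mc{F}$ form an $\binom h2$-local set. So Lemma~\ref{l:cnf} assigns to every $G\in\mc{F}^n$ a set $R(G,\mc{X})$ which, together with $\mc{X}$, is a certificate for $G$. Suppose that $\mc{G}$ consists of all graphs in $\mc{F}^n$ whose inner edges satisfy some given condition. Summing over the choices of inner edges, we get, for every set $Y$ of cross pairs,
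\begin{equation}\label{e:cert}
\sum_{G\in\mc{G}}2^{\kappa|R(G,\mc{X})\cap Y|}\leq 2^{|Y|}\,\big|\{E(G)-Y:G\in\mc{G}\}\big|.
\end{equation}

\begin{lem}\label{l:inner}
For every thin $\mc{U}$ there is $\gamma>0$ with the following property. Fix $\mc{X}$ and a set $S$ of $t$ vertices, where $1\leq t\leq n^\gamma$. Among the graphs with $(\mc{U},l)$-partition $\mc{X}$, there are $2^{O(n\log 2t)}$ possibilities for the set of inner edges meeting $S$.
\end{lem}

\begin{proof}
Let $d$ bound the VC-dimension in $\mc{U}$, and let $\gamma=1/(d+1)$. The vertices of $X_i$ have at most $(t+1)^d$ different neighborhoods in $S\cap X_i$. These can be listed in at most $2^{t(t+1)^d}=2^{O(n)}$ ways. It remains to choose an entry of the appropriate list for each vertex.
\end{proof}

By Lemma~\ref{l:density}, the next result implies Theorem~\ref{t:main}.

\begin{thm}\label{t:steady}
The conclusion of Theorem~\ref{t:main} holds along every steady set.
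\end{thm}

\begin{proof}
By Corollary~\ref{c:steady} and Lemmas~\ref{l:red} and~\ref{l:rich}(a), along a steady set almost every graph in $\mc{F}$ has a $(\mc{U},l)$-partition satisfying (R1), where $\mc{U}=\red^{+z}$ and $z$ is constant. Such a partition satisfies (i) and (ii). Choose $0<\gamma\leq\min(\eta,1/2)$ small enough for Lemma~\ref{l:inner} and for the definition of a steady set.

Fix $\mc{X}$ satisfying (R1), and let $\mc{G}$ be the set of graphs in $\mc{F}^n$ with $(\mc{U},l)$-partition $\mc{X}$. Let $S$ be a set of size $1\leq t\leq n^\gamma$, and let $Y$ consist of the cross pairs meeting $S$. Then $|Y|\leq\lambda tn+n$. The set $E(G)-Y$ is determined by $G\setminus S$ and the inner edges meeting $S$. So \eqref{e:cert}, Lemma~\ref{l:inner} and \eqref{e:drop} give
\[
\sum_{G\in\mc{G}}2^{\kappa|R(G,\mc{X})\cap Y|}\leq 2^{\lambda tn+O(n\log 2t)}|\mc{F}^{n-t}|\leq 2^{O(n\log 2t)}|\mc{F}^n|.
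\]
For a large constant $K$, at most $(4l)^{-n}|\mc{F}^n|$ graphs in $\mc{G}$ therefore satisfy $|R(G,\mc{X})\cap Y|>Kn\log 2t$. There are at most $(2l)^n$ choices of $\mc{X}$ and $S$. So almost every graph has a certificate $(\mc{X},R)$ satisfying (i) and (ii) in which every set of $t\leq n^\gamma$ vertices meets at most $Kn\log2t$ pairs of $R$.

For $j\leq n^\gamma$, the $j$th largest degree of $R$ is then at most $2Kn\log(2j)/j=O(nj^{-1/2})$. For $n^\gamma<j\leq n$ it is $O(n^{1-\gamma/2})=O(nj^{-\gamma/2})$, by monotonicity. This proves (iii).
\end{proof}

\subsection{The second order term}

\begin{lem}\label{l:growth}
Uniformly for $p\leq n$, we have $\log|\red^p|=O(\sigma(n))$, and hence $\sigma(p)=O(\sigma(n))$.
\end{lem}

\begin{proof}
Let $n_0=\lfloor n/l\rfloor$ and $G\in\red^p$. We may assume that $p\geq4^{4h}$, so $G$ has a homogeneous set $Q$ of size $4h$. Divide the other vertices into $O(1)$ classes of size at most $n_0/2$, so that vertices in one class have the same neighbors in $Q$. There are $2^{O(n)}$ choices for $Q$, the classes, and the edges meeting $Q$.

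For any two classes $U,U'$, some $h$ vertices of $Q$ have the same neighborhood in $U\cup U'$. Add to $G[U\cup U']$ a homogeneous set of the same type as $Q$, consisting of $n_0-|U\cup U'|$ vertices with this neighborhood. Every induced subgraph of the result on at most $h$ vertices occurs in $G$, so the result is reduced. Thus there are at most $|\red^{n_0}|$ possibilities for each of the $O(1)$ graphs $G[U\cup U']$.
\end{proof}

Call $n$ a \emph{record} if $\dr(n,n)=0$.

\begin{proof}[Proof of Theorem~\ref{t:speed}(a)]
Fix an equipartition of $[n]$ and place any reduced graph on a part of size $\lfloor n/l\rfloor$. The other parts can be made homogeneous so that all choices of cross edges give members of $\mc{F}$. Thus
\begin{equation}\label{e:lower}
g(n)\geq\log\big|\red^{\lfloor n/l\rfloor}\big|-l.
\end{equation}
Next, let $\mc{H}(s,l-s)\subseteq\mc{F}$. There are $l^{n-o(n)}2^{\lambda n^2/2}$ pairs $(G,\mc{X})$ in which $\mc{X}$ is an equipartition of $G$ into $s$ stable sets and $l-s$ cliques. By Lemma~\ref{l:rich}, almost all of them are rich, and each $G$ occurs in $2^{o(n)}$ rich pairs. So $g(n)=\Omega(n)$, and with~\eqref{e:lower} we get $g(n)=\Omega(\sigma(n))$.

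In particular, there are infinitely many records, and they form a steady set. Choose $p\leq n$ maximizing $g(p)$. Then $p$ is a record, and $p\to\infty$ with $n$. By Corollary~\ref{c:steady}, half of the graphs in $\mc{F}^p$ have a $(\red,l,O(1))$-approximation. Counting them with Lemma~\ref{l:growth} gives $g(n)\leq g(p)=O(\sigma(n))$.
\end{proof}

\subsection{Adding vertices}

A certificate $(\mc{X},R)$ is \emph{open} if for some integer $b\geq1$ there are homogeneous sets $Q_i\subseteq X_i$, $i\in[l]$, with $|Q_i|\geq bh$ such that
\begin{description}
\item[(O1)] every vertex of $X_i-Q_i$ has fewer than $b$ neighbors or fewer than $b$ non-neighbors in $Q_i$, and
\item[(O2)] every vertex outside $X_i$ has fewer than $b$ $R$-neighbors in $Q_i$.
\end{description}
The majority rule used below is a finite form of taking the average type of an indiscernible sequence; compare~\cite{MS14}.

\begin{lem}\label{l:extend}
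Let $(\mc{X},R)$ be an open certificate for $G$, and let $\mc{X}'$ consist of disjoint finite sets $X_i'\supseteq X_i$. One can choose the new inner edges so that, for every choice of the new cross edges, $(\mc{X}',R)$ is an open certificate for the resulting graph. Moreover, reduced parts remain reduced.
\end{lem}

\begin{proof}
Make $Q_i\cup(X_i'-X_i)$ homogeneous. Join a vertex of $X_i-Q_i$ to all new vertices of $X_i'$ if it is adjacent to most of $Q_i$, and to none of them otherwise. Conditions (O1) and (O2) are preserved.

Now choose all cross pairs outside $R$ arbitrarily, and let $W$ be a set of at most $h$ vertices. We replace the new vertices of $W$ by old ones, one at a time. A new vertex of $X_i'$ is replaced by a vertex $u\in Q_i$ which is not in the current set, has no $R$-neighbor in it, and agrees with the majority of $Q_i$ on its vertices in $X_i-Q_i$. Each of the at most $h-1$ other vertices excludes at most $b$ choices, so $u$ exists.

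These replacements preserve inner adjacencies, and no replacing vertex lies in a pair of $R$ inside the final set. So $W$ induces a copy of an induced subgraph of a graph obtained from $G$ by changing cross pairs outside $R$. That graph is in $\mc{F}$. By the choice of $h$, $(\mc{X}',R)$ is a certificate. Taking $W\subseteq X_i'$ gives the last statement.
\end{proof}

Define $g^\circ(n)$ in the same way as $g(n)$, but counting only the graphs with an open certificate. A vertex added to a smallest part of a $j$-vertex graph lies in at least $\lambda j$ cross pairs. Adding vertices in this way, we obtain from Lemma~\ref{l:extend} that
\begin{equation}\label{e:open}
g(n)\geq g^\circ(p)-n\qquad\text{for }p\leq n.
\end{equation}
We next compare $g^\circ$ with $g$ at records. Note that a certificate restricts to a certificate for any induced subgraph.

\begin{lem}\label{l:stable}
If $\red$ is edge-stable, then $g(n)-g^\circ(n)=O(n)$ for large records $n$.
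\end{lem}

\begin{proof}
By Theorem~\ref{t:steady}, half of the graphs $G\in\mc{F}^n$ have a certificate satisfying (i)--(iii). Take $r$ from the definition of edge-stability, and let $b=\max(2r,\lceil2/\eps\rceil)$.

We claim that, for a large constant $K$, any $K$ vertices of a reduced graph include a homogeneous set $Q$ of size $bh$ satisfying (O1) in that graph. Order the $K$ vertices, and color each increasing $r$-tuple by the set of adjacency patterns which vertices of the graph have on it. By Ramsey's theorem there is a homogeneous $Q$ of size $bh$ whose $r$-tuples have the same color. Suppose a vertex has $2r$ neighbors and $2r$ non-neighbors in $Q$. Reversing the order if necessary, it has $r$ neighbors followed by $r$ non-neighbors. Then each pattern $1^j0^{r-j}$ occurs on some $r$-tuple of $Q$, and hence on all of them. This contradicts the choice of $r$, and proves the claim.

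Let $D$ consist of the vertices deleted in (ii) and the $j_0$ vertices of largest $R$-degree. Choose $K$ random vertices of $X_i-D$. The probability that a vertex outside $D$ has $b$ $R$-neighbors among them is at most $\sum_{j>j_0}(2lKCj^{-\eps})^b$, which is less than one if $j_0$ is a large constant. So $G\setminus D$ has an open certificate, and $|D|=O(1)$. By Lemma~\ref{l:extend}, changing only pairs which meet $D$ turns $G$ into a graph with an open certificate. Each graph arises in this way from $2^{O(n)}$ graphs $G$.
\end{proof}

In general we have to delete more vertices. We choose them at random, so that they carry little information.

\begin{lem}\label{l:entropy}
There is $\theta>0$ such that $g(n)-g^\circ(n)=O(n+n^{-\theta}\sigma(n))$ for large records $n$.
\end{lem}

\begin{proof}
Again, half of the graphs $G\in\mc{F}^n$ have a certificate $(\mc{X},R)$ satisfying (i)--(iii). The parts lie in a fixed thin family $\mc{U}=\red^{+z}$. We may assume that $\eps<1$ is small enough for Theorem~\ref{t:VC}(c) to apply to the graphs in $\mc{U}$, and for Lemma~\ref{l:inner} to hold with $\gamma=\eps$. List the vertices as $v_1,\ldots,v_n$ by decreasing $R$-degree.

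Order $X_i$ by applying Theorem~\ref{t:VC}(c) to the neighborhoods in $G[X_i]$. Cut this order into intervals of length $4^h$, and choose a homogeneous $h$-set in each full interval. Every vertex of $X_i$ has both a neighbor and a non-neighbor in only $O(n^{1-\eps})$ of these $\Omega(n)$ sets. Let $Q_i$ be one of the sets, chosen uniformly and independently for each $i$. Condition on the event that no pair of $R$ joins two of the $Q_i$, which has probability $1-o(1)$ as $|R|=o(n^2)$. Let $D$ be the set of vertices violating (O1) or (O2) with $b=1$. Then $D$ avoids every $Q_i$, the certificate restricts to an open certificate for $G\setminus D$, and
\[
\Pr[v_j\in D]=O\big(n^{-\eps}+\deg_R(v_j)/n\big)=O(j^{-\eps}).
\]

Take $L=\lfloor n^{\eps/2}\rfloor$ independent samples $D_1,\ldots,D_L$ of $D$. By the Markov and Chernoff inequalities, we can choose them so that $\sum_a|D_a|=O(n^{1-\eps/2})$ and each $v_j$ lies in $O(Lj^{-\eps}+\log n)$ of them. Thus
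\begin{equation}\label{e:proportion}
\text{$v_j$ lies in a proportion $O(\min(j,L)^{-\eps})$ of the sets $D_a$.}
\end{equation}
There are $2^{O(n)}$ possibilities for the data $(\mc{X},v_1,\ldots,v_L,D_1,\ldots,D_L)$. So some set $\mc{G}$ of $2^{-O(n)}|\mc{F}^n|$ graphs shares the same data.

Let $\mathbf{G}$ be uniform on $\mc{G}$. Order the inner pairs so that those meeting $\{v_1,\ldots,v_t\}$ form an initial segment for each $t\leq L$. The \emph{weight} of an inner pair is the entropy of its edge indicator in $\mathbf{G}$, conditioned on the indicators of the earlier pairs. By the chain rule and Lemma~\ref{l:inner}, the pairs meeting $\{v_1,\ldots,v_t\}$ have total weight $O(n\log2t)$. By Lemma~\ref{l:growth}, all inner pairs together have weight $O(\sigma(n))$. Group $v_1,\ldots,v_L$ dyadically and use \eqref{e:proportion}. On average over $a$, the inner pairs meeting $D_a$ have total weight
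\[
O\Big(\sum_{i\geq0}2^{-\eps i}(i+1)n+L^{-\eps}\sigma(n)\Big)=O\big(n+n^{-\eps^2/2}\sigma(n)\big).
\]

Fix $D_a$ for which this weight $w$ is at most the average, and let $y$ be the number of cross pairs meeting $D_a$. Given $\mathbf{G}\setminus D_a$, reveal the inner pairs meeting $D_a$ in order, and then the cross pairs. Since conditioning does not increase entropy, the entropy of $\mathbf{G}$ given $\mathbf{G}\setminus D_a$ is at most $w+y$. So $\mathbf{G}\setminus D_a$ takes at least $2^{-w-y}|\mc{G}|$ values. By Lemma~\ref{l:extend}, each of them extends to $2^y$ graphs on $[n]$ with an open certificate. Hence $g^\circ(n)\geq g(n)-w-O(n)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:alln} and~\ref{t:speed}(b)]
Choose $p\leq n$ maximizing $g(p)$. Then $p$ is a record, and $p=\Omega(\sqrt n)$ because $p^2\geq g(p)\geq g(n)=\Omega(n)$. By \eqref{e:open},
\[
\dr(n,n)=g(p)-g(n)\leq g(p)-g^\circ(p)+n.
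\]
If $\red$ is edge-stable, this is $O(n)$ by Lemma~\ref{l:stable}. In general it is $O(n+n^{-\theta/2}\sigma(n))$ by Lemmas~\ref{l:growth} and~\ref{l:entropy}. So $\mathbb{N}$ is steady under either hypothesis of Theorem~\ref{t:alln}, and that theorem follows from Theorem~\ref{t:steady}.

Now apply Lemma~\ref{l:exceptional} with $t$ a large multiple of $\lceil\sigma(n)/n^{1+\theta/2}\rceil$, which is $o(n)$. Almost every graph in $\mc{F}^n$ has a $(\red,l,kt)$-approximation. Add the uncovered vertices to the first part. There are $2^{O(\sigma(n))}$ possibilities for the resulting partition $\mc{X}$ and its inner edges. By \eqref{e:cert}, with $Y$ the set of all cross pairs, the sum of $2^{\kappa|R(G,\mc{X})|}$ over all such pairs $(G,\mc{X})$ is at most $2^{\lambda n^2/2+O(\sigma(n))}\leq2^{O(\sigma(n))}|\mc{F}^n|$. So for a large constant $K$, only $o(|\mc{F}^n|)$ pairs have $|R(G,\mc{X})|>K\sigma(n)$.
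\end{proof}

\subsection{Apex-free families}

\begin{proof}[Proof of Theorem~\ref{t:apex}]
As $\mc{F}$ is apex-free, there is $b\geq3$ such that
\begin{itemize}
\item[$(\star)$] no vertex of a reduced graph has $b$ neighbors and $b$ non-neighbors in a homogeneous set not containing it.
\end{itemize}
Consider the neighborhoods with which a vertex can be added to a given reduced graph so that it stays reduced. By $(\star)$ they have VC-dimension less than $4^{2b}$. By Theorem~\ref{t:VC}(a), a reduced graph on at most $n$ vertices thus has $n^{O(1)}$ reduced one-vertex extensions. In particular, $\log|\red^n|=O(n\log n)$.

For $\mathbf{n}=(n_1,\ldots,n_l)$ with sum $|\mathbf{n}|=n$, fix a partition $\mc{X}$ with these part sizes. Let $a(\mathbf{n})$ be the number of graphs in $\mc{F}^n$ with $(\red,l)$-partition $\mc{X}$, and let
\[
\beta(\mathbf{n})=\log a(\mathbf{n})-\sum_{i<j}n_in_j.
\]
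Then $0\leq\beta(\mathbf{n})=O(n\log n)$. Write $\mathbf{e}_i$ for the $i$th unit vector. For $v\in X_i$, we apply \eqref{e:cert} to these graphs and the cross pairs at $v$, and obtain
\begin{equation}\label{e:degree}
\sum_G2^{\kappa\deg_{R(G,\mc{X})}(v)}\leq n^{O(1)}2^{n-n_i}a(\mathbf{n}-\mathbf{e}_i)=n^{O(1)}2^{\beta(\mathbf{n}-\mathbf{e}_i)-\beta(\mathbf{n})}a(\mathbf{n}).
\end{equation}
We claim that if every $n_i$ is at least $n/(3l)$, then
\begin{equation}\label{e:beta}
\beta(\mathbf{n}+\mathbf{e}_j)\geq\beta(\mathbf{n})-1\qquad\text{for every }j\in[l].
\end{equation}

Choose $\mathbf{p}\leq\mathbf{n}$ maximizing $\beta(\mathbf{p})+\sqrt n\,|\mathbf{p}|$. Then $n-|\mathbf{p}|=O(\sqrt n\log n)$, and $\beta(\mathbf{p}-\mathbf{e}_i)-\beta(\mathbf{p})\leq\sqrt n$ for all $i$. By \eqref{e:degree}, half of the graphs counted by $a(\mathbf{p})$ have a certificate in which $R$ has maximum degree $O(\sqrt n)$. Choose $4^{bh}$ random vertices in a part of such a graph. The probability that some vertex has three $R$-neighbors among them is $O(n\cdot n^{-3/2})$. Passing to homogeneous subsets and using $(\star)$, we see that the certificate is open. By Lemma~\ref{l:extend}, \eqref{e:beta} holds for $\mathbf{p}$. The choice of $\mathbf{p}$ now forces $\mathbf{p}=\mathbf{n}$, which proves the claim.

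Let $\Sigma(n)$ be the number of pairs $(G,\mc{X})$ with $G\in\mc{F}^n$ and $\mc{X}$ a $(\red,l)$-partition of $G$. By Lemma~\ref{l:rich}(a), almost all these pairs are rich. For part sizes satisfying (R1), \eqref{e:beta} gives
\begin{equation}\label{e:ratio}
2^{n-n_i}a(\mathbf{n}-\mathbf{e}_i)\leq2a(\mathbf{n}).
\end{equation}
By \eqref{e:degree} and \eqref{e:ratio}, $R(G,\mc{X})$ has maximum degree $O(\log n)$ for almost all pairs. Adding the vertex $n+1$ to a smallest part and using \eqref{e:beta}, we also get $\Sigma(n+1)=\Omega(2^{\lambda n}\Sigma(n))$.

It remains to pass from pairs to graphs. Fix $\mc{X}$ satisfying (R1), $v\in X_i$ and $j\neq i$. Given $G\setminus v$, fix $\Omega(n)$ disjoint homogeneous $2b$-subsets of $X_j$. For all but a proportion $2^{-\Omega(n)}$ of the $2^{n-n_i}$ choices of cross edges at $v$, this vertex has exactly $b$ neighbors in each of $\Omega(n)$ of these sets. There are $n^{O(1)}$ choices of inner edges at $v$. So by \eqref{e:ratio}, almost every pair $(G,\mc{X})$ is rich and has this property for all $v$ and $j$.

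For such a pair, let $(Y_1,\ldots,Y_l)$ be any $(\red,l)$-partition of $G$. By Lemma~\ref{l:rich}(b), we may assume that $|X_j\triangle Y_j|=o(n)$ for all $j$. A vertex in $X_i\cap Y_j$ with $i\neq j$ would then violate $(\star)$ in $G[Y_j]$. So $\mc{X}$ is the only $(\red,l)$-partition of $G$, up to the order of its parts.

It follows that $\mc{F}'=\mc{P}(\red,l)\cap\mc{F}$ has $\Theta(\Sigma(n))$ members on $[n]$, and so it is smooth. By Theorem~\ref{t:NY}, almost every graph in $\mc{F}$ lies in $\mc{F}'$. Thus $|\mc{F}^n|=\Theta(\Sigma(n))$, and both statements follow.
\end{proof}

\subsection{Clean profiles}

\begin{proof}[Proof of Corollary~\ref{c:reed}]
Take a certificate $(\mc{X},R)$ from Theorem~\ref{t:speed}(b) or Theorem~\ref{t:apex}. By Lemma~\ref{l:rich}(a), we may assume that its parts have size $\Omega(n)$. Let $\Delta$ be the maximum degree of $R$, and let $L$ be the least integer greater than $\min(\sqrt{|R|},|V(H)|\Delta)$. Then $L=o(n)$, and it suffices to obtain a clean profile by deleting $O(L)$ vertices.

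Let $\mc{K}_i$ consist of the non-null induced subgraphs of $H$ which do not have $L$ disjoint induced copies in $G[X_i]$. For each of them, delete a maximal family of disjoint copies from $X_i$. What remains of $G[X_i]$ lies in $\Forb(\mc{K}_i)$. It contains a homogeneous set of size $|V(H)|$, so $\Forb(\mc{K}_i)$ contains arbitrarily large graphs.

Suppose that $H$ can be partitioned into graphs $H_i\in\Forb(\mc{K}_i)$. Each non-null $H_i$ has $L$ disjoint copies in $G[X_i]$. At most $\min(|R|,|V(H)|L\Delta)<L^2$ pairs of $R$ join these copies. Choosing a copy of each $H_i$ at random, we find a choice which spans no pair of $R$. Changing the cross pairs between the chosen copies creates an induced copy of $H$, contrary to the definition of a certificate. So the families $\Forb(\mc{K}_i)$ form the required profile.
\end{proof}

\section{Proofs of the key lemmas and a construction}\label{s:proofs}

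\subsection{Proof of Lemma~\ref{l:exceptional}}

As in~\cite{ABBM11}, we show that within its own part every vertex nearly copies one of boundedly many neighborhoods, while a dangerous subgraph restricts the edges to another part. We then count graphs relative to what remains after deleting the dangerous subgraphs. This reduces the error in the exponent from $n^{2-\eps}$ to $O(n)$.

Choose $k$ so that every graph in $\mc{K}$ has at most $k$ vertices and
\begin{description}
\item[(K1)] for each $0\leq s\leq l+1$, some graph outside $\mc{F}$ can be partitioned into $s$ stable sets and $l+1-s$ cliques, all of size $k$;
\item[(K2)] for each $J\in\mc{K}$ and $0\leq s\leq l-1$, some graph outside $\mc{F}$ can be partitioned into a copy of $J$, $s$ stable sets of size $k$ and $l-1-s$ cliques of size $k$.
\end{description}
This is possible because a graph outside $\mc{F}$ stays outside when vertices are added. Let $q=k2^k$. By Theorem~\ref{t:ABBM} and Lemma~\ref{l:rich}(a), it suffices to count graphs $G\in\mc{F}^n$ with an $(\eta,q)$-rich $(\mc{T},l,n^{1-\eps})$-approximation $(X_1,\ldots,X_l)$, where $\mc{T}$ is thin. Let $A$ be the set of uncovered vertices.

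Let $D$ be a set of at most $k$ vertices. A \emph{probe} for $D$ is a homogeneous $q$-set $Q$, disjoint from $D$, such that every subset of $D$ is the neighborhood in $D$ of at least $k$ vertices of $Q$. We say that $D$ is \emph{$i$-full} if $X_i$ contains at least $2n^{1-\eta}$ disjoint probes for $D$.

\begin{lem}\label{l:full}
No homogeneous $k$-set is $i$-full for all $i\in[l]$. No set inducing a copy of a graph in $\mc{K}$ is $i$-full for $l-1$ values of $i$.
\end{lem}

\begin{proof}
Suppose that $D$ violates one of the statements. In each of the $l$ or $l-1$ relevant parts, keep at least $n^{1-\eta}$ disjoint probes which are all cliques or all stable. Take $F\notin\mc{F}$ from (K1) or (K2) whose parts match $G[D]$ and the types of these probes, and identify the appropriate part of $F$ with $D$. Order each probe so that its first $k$ vertices are joined to $D$ as the corresponding part of $F$ is. By (R2), $G$ contains an induced copy of $F$, a contradiction.
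\end{proof}

\begin{lem}\label{l:clones}
For every $0<\delta<1$ there is $M_0$, independent of $G$ and $n$, with the following property. There are a partition $(V_1,\ldots,V_l)$ of $V(G)$ with $X_i\subseteq V_i$, and a list of $M_0$ subsets of $V(G)$, such that for all $i$ and $v\in V_i$ the set $N(v)\cap V_i$ differs from a listed set in at most $2\delta n$ vertices.
\end{lem}

\begin{proof}
Let $W_i\subseteq X_i$ be a maximal set of vertices whose neighborhoods pairwise differ in at least $\delta n$ vertices of $X_i$. By Theorem~\ref{t:VC}(b), $|W_i|$ is bounded. Let $W\subseteq A$ be a maximal set of vertices whose neighborhoods pairwise differ in at least $\delta n$ vertices of \emph{each} $X_i$. For every $v\in A$ there are $w\in W$ and $i$ such that $N(v)$ and $N(w)$ differ in fewer than $\delta n$ vertices of $X_i$, and we put $v$ in $V_i$. List the sets $N(w)\cap X_i$ for $i\in[l]$ and $w\in W\cup W_i$. As $|A|\leq\delta n$, it remains to bound $|W|$.

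Let $M_1$ be a constant, large in terms of $q$ and $\delta$. If $W$ is large in terms of $M_1$, then Lemma~\ref{l:full} and Ramsey's theorem give an index $i$ and a homogeneous set $W'\subseteq W$ of size $M_1$ with no $i$-full $k$-subset. For each $k$-subset of $W'$, remove from $X_i$ a maximal family of disjoint probes. This removes $o(n)$ vertices, and the remaining set $Y$ contains no probe for any $k$-subset of $W'$.

The sets $N(w)\cap Y$ with $w\in W'$ pairwise differ in at least $\delta n/2$ vertices. By Theorem~\ref{t:VC}(b) and the choice of $M_1$, they shatter a set of size $4^q$, and hence a homogeneous $q$-set $Q\subseteq Y$. Identify $Q$ with $\{0,1\}^k\times[k]$. For $a\in[k]$, choose $w_a\in W'$ whose neighbors in $Q$ are the points with $a$th coordinate one. Then $Q$ is a probe for $\{w_1,\ldots,w_k\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:exceptional}]
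Let $b=\lceil n/(2lq)\rceil$. Suppose that a set $D$ of size at most $k$ is joined uniformly at random to $b$ disjoint homogeneous $q$-sets. Each of them is a probe for $D$ independently, with probability at least $2^{-kq}$. By Chernoff's inequality there is $0<c_0\leq1/(4l)$, depending only on $k$ and $l$, such that
\begin{equation}\label{e:probes}
\Pr[\text{fewer than $2n^{1-\eta}$ of the sets are probes for $D$}]\leq2^{-4c_0n}.
\end{equation}
Let $c=c_0/k^2$. Choose $\delta$ so that $[n]$ has at most $2^{c_0n/k}$ subsets of size at most $2\delta n$, and apply Lemma~\ref{l:clones}.

Suppose that $G$ has no $(\Forb(\mc{K}),l,kt)$-approximation. Then there are disjoint sets $D_1,\ldots,D_t$, each contained in some $V_i$ and inducing a copy of a graph in $\mc{K}$. Indeed, otherwise deleting a maximal family of such sets would give an approximation. By Lemma~\ref{l:full}, for each $a\in[t]$ there is $j(a)$ such that $D_a$ is disjoint from $V_{j(a)}$ and is not $j(a)$-full. Let $S=\bigcup_aD_a$ and $s=|S|\leq kt$. Since $t\leq cn$, we have $s\leq n/(4l)$ and $s^2\leq c_0tn$.

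We specify $G$ in four steps.
\begin{enumerate}
\item Choose the sets $X_i$ and $V_i$, the list, the sets $D_a$ and the indices $j(a)$. There are $2^{O(n+t\log n)}$ choices.
\item Choose $G\setminus S$, in at most $|\mc{F}^{n-s}|$ ways.
\item For each $v\in S$, choose its neighbors in its own part $V_i$. There are at most $M_0^s2^{c_0tn}$ choices in all.
\item Choose the edges which meet $S$ and join different parts $V_i$.
\end{enumerate}
By (R1), the last step concerns at most $s(\lambda n+n^{1-\eta})$ pairs. Before taking it, fix $b$ disjoint homogeneous $q$-sets in each $X_j-S$, using only $G\setminus S$. For each $a$, fewer than $2n^{1-\eta}$ of the sets in $X_{j(a)}$ are probes for $D_a$. These $t$ conditions involve disjoint sets of pairs. By \eqref{e:probes}, the last step therefore allows at most $2^{s(\lambda n+n^{1-\eta})-4c_0tn}$ choices.

Multiplying these bounds and using \eqref{e:drop}, we find that the number of graphs $G$ is at most
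\[
2^{\dr(n,kt)+O(n)-(2c_0-o(1))tn}\,|\mc{F}^n|,
\]
uniformly in $t$. This proves the lemma.
\end{proof}

\subsection{Proof of Lemma~\ref{l:cnf}}

For $x\in\Omega$, let $\sens(x)$ be the set of coordinates $e$ such that flipping $x_e$ takes $x$ out of $\Omega$. We use the satisfiability coding lemma of Paturi, Pudl\'ak and Zane~\cite{PPZ99}, in the form
\begin{equation}\label{e:PPZ}
\sum_{x\in\Omega}2^{|\sens(x)|/k}\leq2^{|E|}.
\end{equation}
We recall their argument. Call an assignment to at most $k$ coordinates \emph{forbidden} if it extends to no point of $\Omega$. Assign values to the coordinates in a random order. If exactly one value would complete a forbidden assignment, take the other value, and otherwise toss a coin. For $e\in\sens(x)$, some forbidden assignment differs from $x$ only at $e$, and $e$ is the last of its coordinates with probability at least $1/k$. By convexity, the outcome is $x$ with probability at least $2^{-|E|+|\sens(x)|/k}$. This gives \eqref{e:PPZ}.

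Each fiber of the projection $\Omega\to\Omega_{E-Y}$ is a $k$-local subset of $\{0,1\}^Y$. Applying \eqref{e:PPZ} to every fiber, we get
\begin{equation}\label{e:fibers}
\sum_{x\in\Omega}2^{|\sens(x)\cap Y|/k}\leq2^{|Y|}\,|\Omega_{E-Y}|.
\end{equation}

We transfer this bound to certificates by a random walk on $\Omega$. Give each coordinate an independent Poisson clock of rate one. When a clock rings, flip its coordinate unless this would leave $\Omega$, in which case we say that the ring is \emph{refused}. The transition rates are symmetric, so the transition matrices $P_\tau$ are doubly stochastic, and so is $P=\int_0^1P_\tau\,d\tau$. For the walk started at $x$, the expected number of refused rings of $e$ during $[0,1]$ is
\[
\mu_x(e)=\sum_{y\in\Omega:\ e\in\sens(y)}P(x,y).
\]
Define $R(x)=\{e\in E:\mu_x(e)\geq k^{-1}3^{-k}\}$.

Let $y\notin\Omega$, and take $W$ as in the definition of a $k$-local set. Let $B\subseteq W$ be the set of coordinates of $W$ in which $x$ and $y$ differ. With probability $\exp(-|W|)\geq3^{-k}$, during $[0,1]$ every clock in $B$ rings exactly once and no clock in $W-B$ rings. In that event some ring in $B$ is refused, since otherwise the walk would end at a point agreeing with $y$ on $W$. Hence $\sum_{e\in B}\mu_x(e)\geq3^{-k}$, and $B$ meets $R(x)$. So no point outside $\Omega$ agrees with $x$ on $R(x)$.

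Finally, for every $Y\subseteq E$,
\[
\kappa|R(x)\cap Y|\leq\frac1k\sum_{e\in Y}\mu_x(e)=\sum_{y\in\Omega}P(x,y)\frac{|\sens(y)\cap Y|}{k}.
\]
By Jensen's inequality, and because $P$ is doubly stochastic,
\[
\sum_{x\in\Omega}2^{\kappa|R(x)\cap Y|}\leq\sum_{x,y\in\Omega}P(x,y)2^{|\sens(y)\cap Y|/k}=\sum_{y\in\Omega}2^{|\sens(y)\cap Y|/k}.
\]
The lemma now follows from \eqref{e:fibers}. \qed

\subsection{Proof of Theorem~\ref{t:general}(c)}

We make the number of graphs oscillate, in the spirit of Balogh, Bollob\'as and Weinreich~\cite{BBW01}. By the induced vertex Ramsey theorem~\cite{Fol70,NR76}, for every triangle-free graph $B$ there is a triangle-free graph in which every $l$-coloring of the vertices has a monochromatic induced copy of $B$. Let $W_j$ be such a graph for a bipartite $B$ of VC-dimension at least $j$. By Theorem~\ref{t:ABBM}, for each thin $\mc{T}$ only finitely many $W_j$ have a $(\mc{T},l)$-partition.

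Let $n_0=4$. Given $n_{j-1}$, choose $p_j\geq2^{|V(W_j)|}+n_{j-1}$ and a graph $\Gamma_j$ with $p_j$ vertices, at least $p_j\log^2p_j$ edges, and girth greater than $n_{j-1}$. Such graphs exist for all large $p_j$, by the standard deletion argument in a random graph. Let $n_j=lp_j+|V(W_j)|$. Let $\mc{G}_j$ consist of the disjoint unions of $W_j$ with a graph that has $l$ parts of size $p_j$, the first inducing a copy of a spanning subgraph of $\Gamma_j$ and the others stable. Let $\mc{F}$ be the smallest hereditary family containing every $\mc{G}_j$.

Each member of $\mc{F}$ is the disjoint union of a triangle-free graph and a graph with $l$ parts of girth at least five. There are $2^{p^2/4+O(p)}$ triangle-free graphs on $[p]$ by~\cite{EKR76}, there are $2^{o(p^2)}$ graphs of girth at least five on $[p]$, and $1/4\leq\lambda/2$. So $\log|\mc{F}^n|\leq\lambda n^2/2+o(n^2)$. As $\mc{H}(l,0)\subseteq\mc{F}$, we have $\chi_c(\mc{F})=l$.

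Let $n=n_j$. A graph in $\mc{F}^n$ outside $\mc{G}_j$ is an induced subgraph of a member of $\mc{G}_i$ for some $i>j$. By the girth condition, its first part is a forest. So there are at most $2^{\lambda n^2/2+O(n\log n)}$ such graphs. On the other hand, $|V(W_j)|\leq\log n$, and hence
\[
\log|\mc{G}_j^n|\geq\frac{\lambda(lp_j)^2}{2}+p_j\log^2p_j=\frac{\lambda n^2}{2}+\Omega(n\log^2n).
\]
Thus, as $j\to\infty$, almost every graph in $\mc{F}^{n_j}$ contains an induced copy of $W_j$. For any fixed thin $\mc{T}$ and large $j$, such a graph has no $(\mc{T},l)$-partition. \qed

\end{document}
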